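\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\GoF}{\mathsf{GoF}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\LF}{\mathsf{LFHT}}
\newcommand{\cat}{\mathsf{CAT}}
\newcommand{\PD}{\mathcal P_{\mathsf D}}
\newcommand{\PDb}{\mathcal P_{\mathsf{Db}}}
\newcommand{\PH}{\mathcal P_{\mathsf H}}
\newcommand{\PG}{\mathcal P_{\mathsf G}}
\DeclareMathOperator{\poi}{Poi}
\DeclareMathOperator{\sgn}{sign}

\title{Minimax optimal testing by classification:\\ a short proof}
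\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classifier-accuracy test ($\cat$) learns a set from one part of the data and
compares how often the remaining samples fall in it. Gerber, Han and Polyanskiy
showed that such tests have minimax or nearly minimax sample complexity, in both
the separation $\eps$ and the error probability $\delta$, for goodness-of-fit,
two-sample and likelihood-free hypothesis testing. Their theorem covers discrete
distributions, smooth densities and the Gaussian sequence model.

We give a short, self-contained proof of all of its upper and lower bounds. The
upper bounds rest on a convex measure of the quality of a classifier, which allows
soft classifiers to be rounded to sets. The lower bounds use one prior and one
second-moment identity. The argument also removes the logarithmic factors that the
original theorem loses in two regimes.
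\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that $X$ and $Y$ are samples from unknown distributions $p$ and $q$ on a
space $\mathcal X$. Two-sample testing ($\TS$) is the problem of deciding between
\[
 H_0:p=q\qquad\text{and}\qquad H_1:\TV(p,q)\ge\eps .
\]
When $q$ is known, this is goodness-of-fit testing ($\GoF$). In likelihood-free
hypothesis testing ($\LF$) \cite{GP}, $X$ and $Y$ are the outputs of two
simulators, and one must decide which of the two generated a third sample $Z$.

Friedman \cite{Friedman} suggested that a classifier be trained to tell $p$ from
$q$, and that the test be carried out on its predictions. A binary classifier keeps
one bit of each test observation. Gerber, Han and Polyanskiy \cite{GHP} proved that
this bit is essentially enough for minimax optimality in all three problems. The
purpose of this paper is to give a simpler proof of their theorem.

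\subsection{Informal description of the results}

For a set $S\subseteq\mathcal X$ and samples $A,B$, let $T_S(A,B)$ be the fraction
of $A$ that lies in $S$ minus the fraction of $B$ that does. A
\emph{classifier-accuracy test} chooses $S$ and a threshold from the first half of
each sample and a random seed. It rejects when $|T_S|$, computed on data from the
second halves, exceeds the threshold.

\begin{theorem}[informal]
For each of $\GoF$, $\TS$ and $\LF$, and for each of the four classes of
distributions in \cite{GHP}, some classifier-accuracy test attains the minimax
sample complexity up to a constant factor.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. It contains every entry of
Tables~1 and~2 of \cite{GHP}. It also shows that the two entries marked there as
not known to be attained by a $\cat$ are attained by one, which answers the
question at the end of \cite[Section~3.1.3]{GHP}.

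\subsection{Proof sketch}

Call a measurable function $f:\mathcal X\to[0,1]$ a \emph{soft classifier}, and
identify sets with their indicators. With $p(f)=\int f\dd p$, we measure the
quality of $f$ by
\[
 h(f)=\big|\sqrt{p(f)}-\sqrt{q(f)}\big| .
\]
This single number replaces the pair ``separation'' and ``size'' of \cite{GHP}.
The square root stabilizes the variance of an empirical frequency, so $h(S)$ alone
determines how many test observations suffice.

\begin{lemma}[Testing]\label{lem:test}
Fix a set $S$ and $\gamma>0$. Let $A',A\sim p^{\otimes N}$ and
$B\sim q^{\otimes N}$ be independent, and let $b$ be the square root of the
fraction of $A'$ in $S$. Reject when $|T_S(A,B)|>4\gamma(b+2\gamma)$. This test
distinguishes $p=q$ from $h(S)>10\gamma$ with error at most $6e^{-N\gamma^2}$.
\end{lemma}

Moreover, $h^2$ is convex, and $f$ is the average of its level sets. Hence some
level set is at least as good as $f$. A nearly as good one can be found from data,
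at a cost that does not depend on the number of level sets.

\begin{lemma}[Rounding]\label{lem:round}
Fix soft classifiers $f_+,f_-$ and put $h_*=h(f_+)\vee h(f_-)$. From $N$
observations of each of $p$ and $q$, one can select a level set $S$ of $f_+$ or
$f_-$ such that
\[
 \P\big(h(S)\le h_*/5\big)\le 22\,e^{-Nh_*^2/50}.
\]
\end{lemma}

It therefore suffices to learn two soft classifiers of which one is good. On a
finite alphabet we take the symbols that are seen more often in $X$ than in $Y$,
and those that are seen less often. If one distribution is better sampled than the
other, we first split its frequent symbols into pieces. A set of pieces is a soft
classifier on the original alphabet, so this case needs no new analysis of the
counts. Smooth densities are binned, and Gaussians are separated by a half-space
through the origin.

For the lower bounds we perturb a reference distribution on many blocks with random
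signs, and leave each block unperturbed with some probability. The unperturbed
component bounds the mixture density from below. The Hellinger distance is then
bounded by a second moment, which has the same closed form in all four classes.

\subsection{Prior work and contribution}

The rates, the framework and the two count-comparison sets are those of \cite{GHP}.
That paper builds on Ingster's work on nonparametric testing \cite{Ingster,IS}, on
the high-probability results of \cite{DGPP,DGKPP} for discrete $\GoF$ and $\TS$,
and on the constant-error results of \cite{GP} for $\LF$. Our proof differs from it
in four places.
\begin{itemize}
\item The comparison of two Poisson counts is analyzed in \cite{GHP} through local
estimates of Poisson probabilities and the optimal sub-Gaussian constant of a
Bernoulli variable. We use one value of the characteristic function and one
Chernoff bound.
\item Lemma~\ref{lem:round} replaces both the ``better of two'' and the ``best of
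$O(\log k)$'' selection procedures. The dyadic decomposition of the alphabet and
its case analysis disappear, and the logarithmic factors disappear with them.
\item The Gaussian case needs neither Lipschitz concentration nor Stein's identity.
\item One computation replaces the Gaussian lower bounds, the two term-by-term
estimates of Poisson mixtures, and the lower bounds imported from
\cite{GP,DGKPP}. No result on distribution testing is assumed.
\end{itemize}

Several of the ideas come from elsewhere. Canonne and Sun \cite{CS} simplified the
two-sample upper bound of \cite{DGKPP} with characteristic functions. They estimate
an integral in three regimes, whereas a single frequency suffices for our
statistic. Splitting symbols is the flattening method of Diakonikolas and Kane
\cite{DK}. The authors of \cite{DGKPP} observed that fluctuations are governed by
the number of non-isolated observations, and that excess collisions in the
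unflattened sample are compensated by the signal. They control flattening on
average and re-randomize when it fails. We control a truncated population quantity,
for which flattening succeeds with high probability.

The square-root tail bound goes back to Okamoto \cite{Okamoto}. Judging a threshold
quantizer by a Hellinger distance is familiar from communication-constrained
testing \cite{PJL}, and the selection rule in Lemma~\ref{lem:round} is an instance
of the exponential mechanism \cite{MT}. Linear classifiers for Gaussian two-sample
testing are studied in \cite{KRSW}.

Our lower bound uses Ingster's second-moment identity \cite{IS}, Paninski's paired
perturbations \cite{Paninski}, and the device of hiding light symbols among heavy
ones \cite{BFRSW,DK,GHP}. Kumar, Pote and Scarlett \cite{KPS} recently used
essentially the same paired heavy/light prior for $\LF$ with unequal simulation
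budgets and constant error. Kim \cite{Kim} proves $\GoF$ lower bounds in which the
two error probabilities may differ.

\subsection{Structure}

Section~\ref{sec:results} states the theorem and reduces its upper bound to a
learning problem, which Section~\ref{sec:learn} solves class by class.
Appendix~\ref{app:aux} lists the concentration inequalities that we use.
Appendices~\ref{app:intro} and~\ref{app:learn} contain the deferred proofs, and
Appendix~\ref{app:lower} proves the lower bound.

\section{Results}\label{sec:results}

\subsection{Technical preliminaries}

\subsubsection{The three testing problems}

Let $\mathcal P$ be a class of distributions, $p,q\in\mathcal P$ and
$\eps\in(0,1]$. The samples $X\sim p^{\otimes n}$, $Y\sim q^{\otimes n}$ and $Z$
are independent.
\begin{itemize}
\item $\GoF$: given $X$ and $q$, test $H_0:p=q$ against $H_1:\TV(p,q)\ge\eps$.
\item $\TS$: given $X$ and $Y$, test the same hypotheses.
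\item $\LF$: given $X,Y,Z$ and the promise $\TV(p,q)\ge\eps$, test
$H_0:Z\sim p^{\otimes m}$ against $H_1:Z\sim q^{\otimes m}$.
\end{itemize}
A test, possibly randomized, has error at most $\delta$ if both of its error
probabilities are at most $\delta$ for all admissible $p,q$. To treat the problems
together, \emph{we set $m=\infty$ for $\GoF$ and $m=n$ for $\TS$}. We write
$L=\log(1/\delta)$.

\subsubsection{Classes of distributions}

Each class comes with an effective dimension $k$.

\smallskip\noindent\textbf{Discrete distributions.}
For $k\ge2$, the class $\PD$ consists of all distributions on $[k]$. The class
$\PDb$ consists of those with $\max_ip_i\le C_{\mathsf{Db}}/k$, where
$C_{\mathsf{Db}}>1$.

\smallskip\noindent\textbf{Smooth densities.}
Let $\beta>0$, $\ell=\lceil\beta-1\rceil$ and $C_{\mathsf H}>1$. A density on
$[0,1]^d$ belongs to $\PH$ if its partial derivatives of orders $0,\dots,\ell$ are
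bounded by $C_{\mathsf H}$, and those of order $\ell$ are $(\beta-\ell)$-H\"older
with constant $C_{\mathsf H}$. Here $k=\eps^{-d/\beta}$.

\smallskip\noindent\textbf{Gaussian sequence model.}
For $s,C_{\mathsf G}>0$, the class $\PG$ consists of the laws
$\mu_\theta=\bigotimes_{j\ge1}\mathcal N(\theta_j,1)$ with
$\sum_jj^{2s}\theta_j^2\le C_{\mathsf G}$. Here $k=\eps^{-1/s}$.

\smallskip
The positive constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and
$O(\cdot)$, depend only on
$C_{\mathsf{Db}},\beta,d,C_{\mathsf H},s,C_{\mathsf G}$. They may change from line
to line.

\subsection{Minimax sample complexity of classifier-accuracy tests}

Define
\begin{equation}\label{eq:Lambda}
 \Lambda=\Lambda(n,m)=\eps^2\wedge\frac{\rho\,n\eps^4}{k},
 \qquad
 \rho=\begin{cases}1\wedge\dfrac{n\vee m}{k}&\text{for }\PD,\\[2mm]
 1&\text{for }\PDb,\PH,\PG.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
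For each of the three problems and each of the four classes, there are constants
$c,C,\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\eps\le1$ and $\delta<1/2$. If $(n\wedge m)\Lambda\ge CL$, then
some classifier-accuracy test has error at most $\delta$.
\item[(b)] Let $\eps\le\eps_0$ and $\delta\le1/3$. If any test has error at most
$\delta$, then $(n\wedge m)\Lambda\ge cL$.
\end{enumerate}
\end{theorem}

Restrictions like those in (b) are implicit in \cite{GHP}. For large $\eps$, for
instance, a class may contain no separated pair. The number $1/3$ may be replaced
by any constant below $1/2$.

\begin{table}[ht]
\centering
\caption{Minimax sample complexity up to constants, with
$n_0=(\sqrt{kL}+L)/\eps^2$. Every entry is attained by a $\cat$.}
\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
 &$\GoF$&$\TS$&$\LF$\\\hline
$\PDb,\PH,\PG$&$n_0$&$n_0$&$m\ge L/\eps^2,\quad n\ge n_0,\quad nm\ge n_0^2$\\\hline
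$\PD$&$n_0$&$n_0+(k^2L/\eps^4)^{1/3}$&as above, and $n^2m\ge k^2L/\eps^4$
\end{tabular}
\end{table}

Table~\ref{tab} follows from the identity
\[
 (n\wedge m)\Lambda=\min\Big\{(n\wedge m)\eps^2,\
 \frac{(n\wedge m)n\eps^4}{k},\ \frac{n^2m\eps^4}{k^2}\Big\},
\]
in which the last term is present only for $\PD$. The first row is
\cite[Table~1]{GHP}. In the second row, the extra condition is redundant if
$k<L/\eps^4$, because then $n_0>k$. Otherwise it reads $n^2m\gtrsim kn_0^2$. This
is \cite[Table~2]{GHP}.

Part (b) is proved in Appendix~\ref{app:lower}. Part (a) follows from the next
proposition, which says that $\Lambda$ is a squared quality that can be learned.

\begin{proposition}\label{prop:learn}
Let $p,q$ belong to one of the four classes, with $\TV(p,q)\ge\eps$. From $O(n)$
observations of $p$ and $O(n\vee m)$ observations of $q$ (finitely many if
$m=\infty$), one can construct soft classifiers $f_+,f_-$ such that
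\[
 \P\big(h(f_+)^2\vee h(f_-)^2\ge c\Lambda\big)\ge1-Ce^{-cn\Lambda}.
\]
For $\PDb,\PH$ and $\PG$, only $O(n)$ observations of $q$ are used.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $N=n\wedge m$. On disjoint batches of data, apply
Proposition~\ref{prop:learn}, then Lemma~\ref{lem:round}, and then
Lemma~\ref{lem:test} with $\gamma$ a small multiple of $\sqrt\Lambda$. Only the
batches $A,B$ of Lemma~\ref{lem:test} are test data.

Observations of $p$ come from $X$. Observations of $q$ come from $Y$ in $\TS$ and
are simulated in $\GoF$. In $\LF$, the batch $B$ comes from $Z$, and the training
observations of $q$ come from the longer of $Y$ and $Z$. (Outside $\PD$, the sample
$Y$ always suffices for training.)

Under $H_0$, the batches $A',A,B$ have the same law, so Lemma~\ref{lem:test} bounds
the error whatever $S$ is. Under $H_1$, every batch has the intended law, and the
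three steps together fail with probability at most $Ce^{-cN\Lambda}$. Both errors
are at most $\delta$ once $N\Lambda$ is a large enough multiple of $L$.

To fit the batches into the available half-samples, run the procedure with $n,m$
divided by a constant and rounded down. This changes $N\Lambda$ by at most a
constant factor, since the hypothesis forces $N\ge C\log2$.
\end{proof}

\begin{remark}
Our threshold depends on the training data, as does the one in
\cite[Section~3.1.3]{GHP}. It can also be fixed in advance. Run
Lemma~\ref{lem:test} once on additional training data, replace $S$ by $\varnothing$
if it accepts, and reject when $|T_S|>0$ on the test data. The same lemma bounds
both errors.
\end{remark}

\section{Learning separating sets}\label{sec:learn}

This section proves Proposition~\ref{prop:learn}. Throughout, $\TV(p,q)\ge\eps$.

\subsection{The discrete case}\label{sec:discrete}

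We use Poisson sample sizes. A $\poi(t)$ variable with $t\ge n$ exceeds $2t$ with
probability at most $e^{-n/3}$, and in that event we output arbitrary classifiers.
Since $\Lambda\le1$, the error term of Proposition~\ref{prop:learn} absorbs this
probability.

\subsubsection{Comparing counts}

Let $X_i\sim\poi(np_i)$ and $Y_i\sim\poi(nq_i)$ be the independent counts of symbol
$i$, and put
\[
 S_+=\{i:X_i>Y_i\},\qquad S_-=\{i:X_i<Y_i\}.
\]
Write $D_i=n(p_i-q_i)$, $r_i=n(p_i+q_i)$ and $\varphi(x)=x\wedge x^2$. The signal
and the noise are measured by
\begin{equation}\label{eq:EV}
 E=\sum_i\frac{D_i^2}{1+\sqrt{r_i}+|D_i|},\qquad V=\sum_i\varphi(r_i).
\end{equation}

\begin{proposition}\label{prop:counts}
With probability at least $1-4e^{-cE^2/V}$,
\[
 h(S_+)^2\vee h(S_-)^2\ge\frac{c}{n}\cdot\frac{E^2}{V}.
\]
\end{proposition}

It remains to check that $E^2/V\gtrsim n\Lambda$. We have $\sum_i|D_i|\ge2n\eps$
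and $\sum_i\sqrt{r_i}\le\sqrt{2nk}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:signal}
 E\ge\frac{(2n\eps)^2}{k+\sqrt{2nk}+2n\eps},
 \qquad\text{and hence}\qquad
 E^2\gtrsim n^2\eps^2\wedge\frac{n^4\eps^4}{k(n\vee k)}.
\end{equation}
\begin{itemize}
\item For $\PD$, the bound $V\le2n$ gives $E^2/V\gtrsim n\Lambda(n,n)$. This is the
claim whenever $n\ge m\wedge k$.
\item For $\PDb$, we also have $V\le\sum_ir_i^2\lesssim n^2/k$. Thus
$V\lesssim n^2/(n\vee k)$, which gives the claim for all $n,m$.
\end{itemize}

\subsubsection{Splitting frequent symbols}

The remaining case is $\PD$ with $n<M:=m\wedge k$, where $\rho=M/k$. Use a separate
sample from $q$ to obtain independent counts $W_i\sim\poi(Mq_i)$. As in \cite{DK},
split symbol $i$ into $1+W_i$ pieces, and send each later observation of $i$ to a
uniformly random piece. The resulting distributions $\tilde p,\tilde q$ satisfy
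$\TV(\tilde p,\tilde q)=\TV(p,q)$. Let $\tilde E,\tilde V$ be their quantities
\eqref{eq:EV}.

\begin{lemma}\label{lem:flat}
With probability at least $1-2e^{-n/3}$, there are at most $3k$ pieces and
$\tilde V\lesssim n^2/M+\tilde E$.
\end{lemma}

Condition on such counts $W_i$. Since $n<k$, the first inequality in
\eqref{eq:signal} gives $\tilde E\gtrsim n^2\eps^2/k$. Therefore
\[
 \frac{\tilde E^2}{\tilde V}\gtrsim\frac{M\tilde E^2}{n^2}\wedge\tilde E
 \gtrsim\frac{Mn^2\eps^4}{k^2}\ge n\Lambda .
\]
Apply Proposition~\ref{prop:counts} to $\tilde p,\tilde q$ to obtain sets of pieces
$\tilde S_\pm$. Let $f_\pm(i)$ be the fraction of the pieces of $i$ that lie in
$\tilde S_\pm$. Then $p(f_\pm)=\tilde p(\tilde S_\pm)$ and
$q(f_\pm)=\tilde q(\tilde S_\pm)$, so $f_\pm$ has the same quality as
$\tilde S_\pm$. This completes the discrete case.

\subsection{The smooth density case}

Let $\Pi_r$ average a function over each of the $r^d$ cells of the regular grid on
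$[0,1]^d$. We need an $L^1$ version of Ingster's approximation lemma
\cite{Ingster,APS}.

\begin{lemma}\label{lem:bin}
There is an integer $R=R(\beta,d)$ such that, for every difference $g$ of two
densities in $\PH$ and every integer $r\ge1$,
\[
 \|\Pi_{Rr}\,g\|_1\ge\tfrac12\|g\|_1-Cr^{-\beta}.
\]
\end{lemma}

Take $r=\lceil C\eps^{-1/\beta}\rceil$ with $C$ large, and bin the observations
into $k'=(Rr)^d\asymp k$ cells. The binned distributions are $\eps/4$-separated,
and their masses are at most $C_{\mathsf H}/k'$. The result for $\PDb$ now gives
Proposition~\ref{prop:learn} for $\PH$.

\subsection{The Gaussian case}

Let $J=\lceil(4C_{\mathsf G}/\eps^2)^{1/(2s)}\rceil\asymp k$. Let $U$ be the
difference of the sample means of $X$ and $Y$, with all coordinates beyond the
$J$th set to zero.

\begin{proposition}\label{prop:gauss}
The half-space $S=\{z:\langle U,z\rangle>0\}$ satisfies $h(S)^2\gtrsim\Lambda$ with
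probability at least $1-2e^{-n\eps^2/16}$.
\end{proposition}

Taking $f_+=f_-=\one_S$ completes the proof of Proposition~\ref{prop:learn}.

\begin{thebibliography}{DGKPP21}\small

\bibitem[APS18]{APS} E.~Arias-Castro, B.~Pelletier and V.~Saligrama. Remember the
curse of dimensionality: the case of goodness-of-fit testing in arbitrary
dimension. \emph{J. Nonparametr. Stat.}, 2018.

\bibitem[BFRSW13]{BFRSW} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D. Smith and
P.~White. Testing closeness of discrete distributions. \emph{J. ACM}, 2013.

\bibitem[CS22]{CS} C.~L. Canonne and Y.~Sun. Optimal closeness testing of discrete
distributions made (complex) simple. arXiv:2204.12640, 2022.

\bibitem[DGKPP21]{DGKPP} I.~Diakonikolas, T.~Gouleakis, D.~M. Kane, J.~Peebles and
E.~Price. Optimal testing of discrete distributions with high probability.
\emph{STOC}, 2021.

\bibitem[DGPP18]{DGPP} I.~Diakonikolas, T.~Gouleakis, J.~Peebles and E.~Price.
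Sample-optimal identity testing with high probability. \emph{ICALP}, 2018.

\bibitem[DK16]{DK} I.~Diakonikolas and D.~M. Kane. A new approach for testing
properties of discrete distributions. \emph{FOCS}, 2016.

\bibitem[Fri04]{Friedman} J.~H. Friedman. On multivariate goodness-of-fit and
two-sample testing. Technical report, SLAC, 2004.

\bibitem[GHP23]{GHP} P.~R. Gerber, Y.~Han and Y.~Polyanskiy. Minimax optimal
testing by classification. \emph{COLT}, 2023. Numbering follows arXiv:2306.11085.

\bibitem[GP22]{GP} P.~R. Gerber and Y.~Polyanskiy. Likelihood-free hypothesis
testing. arXiv:2211.01126, 2022.

\bibitem[Ing87]{Ingster} Yu.~I. Ingster. Minimax testing of nonparametric
hypotheses on a distribution density in the $L_p$ metrics. \emph{Theory Probab.
Appl.}, 31:333--337, 1987.

\bibitem[IS03]{IS} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric
Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

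\bibitem[Kim26]{Kim} I.~Kim. High-confidence minimax testing with prescribed
errors. arXiv:2606.31593, 2026.

\bibitem[KPS26]{KPS} G.~Kumar, Y.~Pote and J.~Scarlett. Asymmetric likelihood-free
hypothesis testing. arXiv:2610.29798, 2026.

\bibitem[KRSW21]{KRSW} I.~Kim, A.~Ramdas, A.~Singh and L.~Wasserman. Classification
accuracy as a proxy for two-sample testing. \emph{Ann. Statist.}, 49:411--434,
2021.

\bibitem[MT07]{MT} F.~McSherry and K.~Talwar. Mechanism design via differential
privacy. \emph{FOCS}, 2007.

\bibitem[MU17]{MU} M.~Mitzenmacher and E.~Upfal. \emph{Probability and Computing}.
Cambridge University Press, second edition, 2017.

\bibitem[Oka59]{Okamoto} M.~Okamoto. Some inequalities relating to the partial sum
of binomial probabilities. \emph{Ann. Inst. Statist. Math.}, 10:29--35, 1959.

\bibitem[Pan08]{Paninski} L.~Paninski. A coincidence-based test for uniformity
given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 2008.

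\bibitem[PJL22]{PJL} A.~Pensia, V.~Jog and P.-L. Loh. Communication-constrained
hypothesis testing: optimality, robustness, and reverse data processing
inequalities. arXiv:2206.02765, 2022.

\bibitem[Ver18]{Vershynin} R.~Vershynin. \emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\end{thebibliography}

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

We use two textbook inequalities. The first is Chernoff's bound
\cite[Chapters~4 and~5]{MU}. If $W$ is binomial or Poisson with mean $\mu$, and
$0\le t\le1$, then
\begin{equation}\label{eq:chernoff}
 \P(W\ge(1+t)\mu)\le e^{-t^2\mu/3},\qquad \P(W\le(1-t)\mu)\le e^{-t^2\mu/2}.
\end{equation}
The second is Hoeffding's inequality
\cite[Theorem~2.6.2 and Lemma~2.6.8]{Vershynin}. If the $\zeta_i$ are independent
and $\E\exp(\zeta_i^2/v_i)\le2$, then for $t\ge0$ and a universal $c>0$,
\begin{equation}\label{eq:hoeffding}
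 \P\Big(\Big|\sum_i(\zeta_i-\E\zeta_i)\Big|\ge t\Big)
 \le2\exp\Big(-ct^2\Big/\sum_iv_i\Big).
\end{equation}

\begin{lemma}[Okamoto's inequality]\label{lem:root}
Let $\bar\xi$ be the average of $N$ iid $[0,1]$-valued variables with mean $\mu$,
and let $\Delta=|\bar\xi^{1/2}-\mu^{1/2}|$. Then $\P(\Delta>t)\le2e^{-Nt^2}$ for
$t>0$, and $\E e^{N\Delta^2/2}\le3$.
\end{lemma}

\begin{proof}
Assume $\mu>0$. By convexity, each variable satisfies
$\E e^{\lambda\xi}\le\exp(\mu(e^\lambda-1))$. For $x>0$, choose
$e^\lambda=\sqrt{x/\mu}$. Markov's inequality and $\lambda\ge1-e^{-\lambda}$ give
\[
 \P(\lambda\bar\xi\ge\lambda x)\le e^{-N(\lambda x-\mu(e^\lambda-1))}
 \le e^{-N(\sqrt x-\sqrt\mu)^2}.
\]
Take $\sqrt x=\sqrt\mu\pm t$, noting that the lower tail is empty unless
$t<\sqrt\mu$. Integrating the tail bound gives
$\E e^{N\Delta^2/2}\le1+\int_0^\infty e^{-u/2}\dd u=3$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:intro}}\label{app:intro}

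\subsection{Proof of Lemma~\ref{lem:test}}

Let $x,y$ be the square roots of the fractions of $A,B$ in $S$, so that
$|T_S|=|x-y|(x+y)$. By Lemma~\ref{lem:root}, with probability at least
$1-6e^{-N\gamma^2}$, both $x$ and $b$ are within $\gamma$ of $\sqrt{p(S)}$, and $y$
is within $\gamma$ of $\sqrt{q(S)}$. Assume that this holds.

If $p=q$, then $|x-y|\le2\gamma$ and $x+y\le2(b+2\gamma)$, so the test accepts. If
$h(S)>10\gamma$, then $x+y\ge|x-y|>8\gamma$, and so
$b+2\gamma\le x+4\gamma\le2(x+y)$. Hence
$|T_S|>8\gamma(x+y)\ge4\gamma(b+2\gamma)$, and the test rejects. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Let $\pi$ be the law of the set $\{f_\sigma>t\}$, where $\sigma$ is a uniform sign
and $t$ is independent and uniform on $[0,1]$. Let $\hat h$ be $h$ computed from
the two empirical measures. We draw $S$ from the distribution
\[
 \frac{w(S)\,\pi(\mathrm dS)}{\int w\dd\pi},\qquad
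 w(S)=\exp\big(N\hat h(S)^2/6\big).
\]

We first bound the denominator. Choose $f\in\{f_+,f_-\}$ with $h(f)=h_*$. The
function $(\sqrt a-\sqrt b)^2=a+b-2\sqrt{ab}$ is convex in $(a,b)$, and
$f=\int_0^1\one\{f>t\}\dd t$. Jensen's inequality therefore gives
$\int w\dd\pi\ge\frac12\exp(N\hat h(f)^2/6)$. By Lemma~\ref{lem:root},
$\hat h(f)\ge h_*/2$ except with probability $4e^{-Nh_*^2/16}$. In that case the
denominator is at least $\frac12e^{Nh_*^2/24}$.

Next, for a fixed set $S$ we have $\hat h(S)^2\le3(h(S)^2+\Delta_p^2+\Delta_q^2)$,
where $\Delta_p,\Delta_q$ are the independent deviations of Lemma~\ref{lem:root}.
Thus $\E w(S)\le9e^{Nh(S)^2/2}$. By Fubini's theorem, the sets with
$h(S)\le h_*/5$ have expected total weight at most $9e^{Nh_*^2/50}$. Consequently
\[
 \P\big(h(S)\le h_*/5\big)\le4e^{-Nh_*^2/16}+18e^{Nh_*^2(1/50-1/24)}
 \le22e^{-Nh_*^2/50}. \tag*{\qedsymbol}
\]

\section{Omitted Proofs from Section~\ref{sec:learn}}\label{app:learn}

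\subsection{Proof of Proposition~\ref{prop:counts}}

\begin{lemma}\label{lem:symbol}
Let $Q$ be a $\poi(a)$ variable minus an independent $\poi(b)$ variable. Put
$D=a-b$, $r=a+b>0$ and $\xi=D\sgn Q$, where $\sgn0=0$. Then
\[
 \E\xi\ge\frac16\cdot\frac{D^2}{1+\sqrt r+|D|},\qquad
 \E\exp\Big(\frac{(|D|-\xi)^2}{8\varphi(r)}\Big)\le2 .
\]
\end{lemma}

\begin{proof}
By symmetry, assume $D\ge0$. Since $a^xb^y\ge a^yb^x$ for $x>y$, we have
$\P(Q=j)\ge\P(Q=-j)$ for every $j>0$. So $\sgn$ has the largest expectation among
odd functions bounded by $1$. In particular, for every $t$,
\[
 \E\sgn Q\ge\E\sin(tQ)=e^{-r(1-\cos t)}\sin(D\sin t),
\]
where the equality is the imaginary part of
$\E e^{\mathrm itQ}=\exp\big(a(e^{\mathrm it}-1)+b(e^{-\mathrm it}-1)\big)$. Choose
$t\in(0,\pi/2]$ with $\sin t=1/(1+\sqrt r+D)$. Then
$r(1-\cos t)\le r\sin^2t\le1$ and $D\sin t\le1$. As $\sin x\ge x/2$ on $[0,1]$ and
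$2e<6$, the first claim follows.

The variable $D-\xi$ lies in $[0,2D]\subseteq[0,2r]$, which gives the second claim
when $r\le1$. It also vanishes unless $Q\le0$, and
\[
 \P(Q\le0)\le\inf_{\lambda\ge0}\E e^{-\lambda Q}=e^{-(\sqrt a-\sqrt b)^2}
 \le e^{-D^2/(2r)}.
\]
For $r>1$, the expectation is therefore at most $1+e^{D^2/(2r)}\P(Q\le0)\le2$.
\end{proof}

Discard the symbols with $r_i=0$. By Lemma~\ref{lem:symbol} and
\eqref{eq:hoeffding}, except with probability $2e^{-cE^2/V}$,
\[
 n(p-q)(S_+)-n(p-q)(S_-)=\sum_iD_i\sgn(X_i-Y_i)\ge E/12 .
\]
In that case one of the two sets, say $S$, has $|p(S)-q(S)|\ge E/(24n)$.

Both sets contain only observed symbols, so
\[
 n(p+q)(S_\pm)\le\sum_{r_i>1}r_i+\sum_{r_i\le1}r_i\one\{X_i+Y_i>0\}.
\]
Since $\P(X_i+Y_i>0)\le r_i$, the right side has mean at most $V$. Apply
\eqref{eq:hoeffding} to its second sum, with $v_i=2r_i^2$. This shows that the
right side is at most $2V$ except with probability $2e^{-cV}$. We have
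$V\ge E^2/V$, because $E\le\sum_i\varphi(|D_i|)\le V$. On the two good events,
\[
 h(S)^2\ge\frac{(p(S)-q(S))^2}{2(p(S)+q(S))}\gtrsim\frac{E^2}{nV}.
 \tag*{\qedsymbol}
\]

\subsection{Proof of Lemma~\ref{lem:flat}}

By \eqref{eq:chernoff}, $\sum_iW_i\le2M\le2k$ except with probability $e^{-n/3}$.
This bounds the number of pieces.

Consider a piece with masses $a/n$ under $\tilde p$ and $b/n$ under $\tilde q$, and
put $r=a+b$ and $D=a-b$. If $a\le2b$, then $\varphi(r)\le9\varphi(b)$. Otherwise
$D>r/3$, and the piece contributes at least $(r/3)^2/(3(1\vee r))=\varphi(r)/27$ to
$\tilde E$. Summing over the pieces gives
\[
 \tilde V\le27\tilde E+9\sum_i\Big(nq_i\wedge\frac{n^2q_i^2}{1+W_i}\Big).
\]
The symbols with $W_i\ge Mq_i/2$ contribute at most $2n^2/M$ to the last sum. The
others contribute at most
\[
 F=\sum_i\varphi(nq_i)\one\{W_i<Mq_i/2\}.
\]
Put $\lambda=M/(16n)$, $y_i=Mq_i/16$ and $x_i=\lambda\varphi(nq_i)$. Then
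$x_i\le y_i$ and $x_i\le nq_iy_i$. Also $\P(W_i<Mq_i/2)\le e^{-2y_i}$ by
\eqref{eq:chernoff}. Using $e^x-1\le xe^x$, we obtain
\[
 \E e^{\lambda F}\le\prod_i\big(1+e^{-2y_i}x_ie^{x_i}\big)
 \le\prod_i\big(1+nq_i\,y_ie^{-y_i}\big)\le e^n .
\]
Hence $F\le2n/\lambda=32n^2/M$ except with probability $e^{-n}$. \qed

\subsection{Proof of Lemma~\ref{lem:bin}}

For every polynomial $w$, we have $\Pi_Rw\to w$ in $L^1$ as $R\to\infty$. The
polynomials of degree at most $\ell$ form a finite-dimensional space, so one value
of $R$ gives $\|w-\Pi_Rw\|_1\le\frac12\|w\|_1$ for all of them. By rescaling,
$\|\Pi_{Rr}w\|_1\ge\frac12\|w\|_1$ whenever $w$ is such a polynomial on each cell
of the $r$-grid. Taylor's theorem provides a $w$ of this form with
$\|g-w\|_\infty\lesssim r^{-\beta}$. Since $\Pi_{Rr}$ is an $L^1$ contraction,
\[
 \|\Pi_{Rr}\,g\|_1\ge\tfrac12\|w\|_1-\|g-w\|_1
 \ge\tfrac12\|g\|_1-\tfrac32\|g-w\|_1 . \tag*{\qedsymbol}
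\]

\subsection{Proof of Proposition~\ref{prop:gauss}}

Let $p=\mu_\theta$ and $q=\mu_{\theta'}$, and let $\tau$ be $\theta-\theta'$
truncated to its first $J$ coordinates. Pinsker's inequality gives
$\|\theta-\theta'\|\ge2\eps$. The discarded part has squared norm at most
$4C_{\mathsf G}J^{-2s}\le\eps^2$, so $\|\tau\|\ge\eps$.

With $\Phi$ the standard normal cdf, $p(S)=\Phi(\langle\theta,U\rangle/\|U\|)$, and
likewise for $q$. Both arguments of $\Phi$ have absolute value at most
$\sqrt{C_{\mathsf G}}$, and $\Phi'\gtrsim1$ on this range. Thus
\[
 h(S)\ge\tfrac12|p(S)-q(S)|\gtrsim|\langle\tau,U\rangle|/\|U\| .
\]
Write $U=\tau+\sqrt{2/n}\,G$ with $G\sim\mathcal N(0,I_J)$. The normal tail bound
gives $\langle\tau,U\rangle\ge\|\tau\|^2/2$ except with probability
$e^{-n\eps^2/16}$. Since $\E e^{\|G\|^2/4}=2^{J/2}$, we also have
$\|G\|^2\le2J+n\eps^2$ except with probability $e^{-n\eps^2/4}$, and then
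$\|U\|^2\le6\|\tau\|^2+8J/n$. On both events,
\[
 h(S)^2\gtrsim\frac{\|\tau\|^4}{\|\tau\|^2+J/n}
 \gtrsim\eps^2\wedge\frac{n\eps^4}{k}. \tag*{\qedsymbol}
\]

\section{Lower bounds}\label{app:lower}

We prove Theorem~\ref{thm:main}(b). We may assume $\delta\le1/144$. Indeed, a
majority vote over a constant number of repetitions reduces an error of $1/3$ to
$1/144$, and it changes $(n\wedge m)\Lambda$ by at most a constant factor.

Write $\mathsf H^2(P,Q)=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dQ})^2$. The affinity
$\int\sqrt{\mathrm dP\,\mathrm dQ}=1-\mathsf H^2/2$ is multiplicative over
products. If a test distinguishes $P$ from $Q$ with error at most $3\delta$, then
Cauchy--Schwarz on its acceptance and rejection regions gives
\begin{equation}\label{eq:affinity}
 \int\sqrt{\mathrm dP\,\mathrm dQ}\le2\sqrt{3\delta}\le e^{-L/4}.
\end{equation}

\subsection{One construction for all classes}

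Let $\alpha=C_1\eps$ for a large constant $C_1$, and take $\eps_0$ so small that
$\alpha\le1/24$. We define $K\asymp k$ blocks and, for each
$\eta\in\{0,\pm1\}^K$, a pair $p,q$.

\smallskip\noindent\textbf{Gaussian sequence model.}
The blocks are the first $K=\lfloor(C_{\mathsf G}/\alpha^2)^{1/(2s)}\rfloor$
coordinates. Let $q=\mu_0$ and $p=\mu_\theta$, where
$\theta_j=\alpha\eta_j/\sqrt K$ for $j\le K$ and $\theta_j=0$ otherwise. Both
belong to $\PG$, since $K^{2s}\alpha^2\le C_{\mathsf G}$.

\smallskip\noindent\textbf{The other classes.}
Let $\lambda$ be the uniform distribution. In the discrete case, the blocks are
$K=\lfloor k/2\rfloor\ge k/3$ disjoint pairs of symbols, and $\psi_j$ takes the
values $1$ and $-1$ on the $j$th pair. For $\PH$, the blocks are the $K=r^d$ cells
of the grid with $r=\lfloor c\alpha^{-1/\beta}\rfloor$. There $\psi_j$ is a copy on
the $j$th cell of a fixed nonzero smooth function $\psi:(0,1)^d\to[-1,1]$ with
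compact support and integral zero. In both cases $\psi_j$ vanishes off block $j$.
With $\rho$ as in \eqref{eq:Lambda}, define the measures
\[
 q=\begin{cases}\lambda/\rho&\text{on the blocks with }\eta_j=0,\\
 \lambda&\text{elsewhere},\end{cases}
 \qquad\quad p=\Big(1+\alpha\sum_j\eta_j\psi_j\Big)q .
\]
They have the same total mass, which is at least $1$ and equals $1$ when $\rho=1$.
After normalization they belong to the class. For $\PDb$ this holds once
$\alpha\le C_{\mathsf{Db}}-1$. For $\PH$ it holds for small $c$, because the
H\"older norm of $\sum_j\eta_j\psi_j$ is $O(r^\beta)$.

\smallskip
Call $\eta$ \emph{good} if it has at most $3\rho K/4$ zeros. Then the total mass is
at most $2$, and at least $K/4$ blocks are perturbed. Since
$\int|\psi_j|\dd\lambda\asymp1/K$, the normalized measures are at total variation
distance $\gtrsim\alpha$. The same holds for $\PG$, where
$\TV(p,q)=2\Phi(\|\theta\|/2)-1$ and $\|\theta\|\ge\alpha/2$. We fix $C_1$ so that
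this distance is at least $\eps$.

We compare the following laws for the observations in $(X,Y,Z)$:
\begin{equation}\label{eq:triples}
 H_0:\ \begin{cases}(p,q,p)&\text{if }m<n,\\(q,p,q)&\text{if }m\ge n,\end{cases}
 \qquad\qquad H_1:\ (p,q,q).
\end{equation}
A test for $\LF$ with error at most $\delta$ distinguishes these triples for every
good $\eta$. So does a test for $\TS$, applied to $(X,Z)$. For $\GoF$, we may
replace $\PD$ by its subclass $\PDb$, which has the same value of
$\Lambda(n,\infty)$. Then $\rho=1$, the distribution $q$ does not depend on $\eta$,
and $\Lambda(n,\infty)=\Lambda(n,n)$. A test of $X$ against the null $q$
distinguishes the triples with $m=n$.

It thus suffices to prove $(n\wedge m)\Lambda\gtrsim L$ for finite $n,m$, given a
test that distinguishes \eqref{eq:triples} with error at most $\delta$ for every
good $\eta$.

\subsection{Fixed signs}

Take $\eta=(1,\dots,1)$. Then $\mathsf H^2(p,q)\le\alpha^2$, so the affinity of $p$
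and $q$ is at least $e^{-\alpha^2}$. The triples differ in the laws of at most
$2(n\wedge m)$ observations. Hence \eqref{eq:affinity} gives
\begin{equation}\label{eq:twopoint}
 (n\wedge m)\alpha^2\ge L/8 .
\end{equation}
If $n\alpha^2>K/192$, then $\rho\gtrsim1$ and $\Lambda\gtrsim\eps^2$, and the proof
is complete. Assume from now on that $n\alpha^2\le K/192$. Then
\begin{equation}\label{eq:manyblocks}
 \rho K\ge24L .
\end{equation}
For $\rho=1$ this follows at once from \eqref{eq:twopoint}. For $\rho<1$ we have
$\rho K\ge n/3\ge L/(24\alpha^2)\ge24L$.

\subsection{Random signs}

Draw the $\eta_j$ independently, with $\P(\eta_j=0)=\rho/2$ and the two signs
equally likely. By \eqref{eq:chernoff} and \eqref{eq:manyblocks}, $\eta$ is good
except with probability $e^{-\rho K/24}\le\delta$.

For $\PG$, supply samples of sizes $2n,2n,2m$. For the other classes, supply three
independent Poisson processes whose intensities are $2n,2n,2m$ times the
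unnormalized measures in \eqref{eq:triples}. Given their number, the points of each
process are iid from the normalized measure. By \eqref{eq:chernoff} and
\eqref{eq:twopoint}, there are enough points to run the test except with
probability $3e^{-(n\wedge m)/4}\le\delta$. The two mixtures over $\eta$ can
therefore be distinguished with error at most $3\delta$.

Both mixtures are products over the blocks, and they agree outside the blocks. Let
$\mathsf H^2$ be their squared Hellinger distance on one block. By
\eqref{eq:affinity}, $(1-\mathsf H^2/2)^K\le e^{-L/4}$. It follows that
\begin{equation}\label{eq:need}
 K\mathsf H^2\ge L/4 .
\end{equation}
Here we use $1-x/2\ge e^{-x}$ on $[0,1]$ if $\mathsf H^2\le1$, and
\eqref{eq:manyblocks} otherwise.

It remains to bound $\mathsf H^2$ from above. Let $P_*$ be the law of the data on
block $j$ when $\eta_j=0$. It is the same under both hypotheses.
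\begin{itemize}
\item For $\PG$, the law $P_*$ is standard Gaussian. Its shift by a vector $x$ has
density $\ell_x(z)=e^{\langle x,z\rangle-\|x\|^2/2}$ with respect to $P_*$.
\item Otherwise, $P_*$ is a Poisson process on three copies of the block, with
intensity $\nu=(2n,2n,2m)\lambda/\rho$. For a bounded function $x>-1$, the process
with intensity $(1+x)\nu$ has density
$\ell_x=e^{-\int x\dd\nu}\prod_z(1+x(z))$, where $z$ runs over the points. Here we
put $\langle x,y\rangle=\int xy\dd\nu$.
\end{itemize}
In both cases
\begin{equation}\label{eq:gram}
 \E_*[\ell_x\ell_y]=e^{\langle x,y\rangle}.
\end{equation}
In the Poisson case this follows from $\E_*\prod_zg(z)=\exp\int(g-1)\dd\nu$.

When $\eta_j=\pm1$, the density of the block is $\ell_{x\pm u}$ under $H_0$ and
$\ell_{x\pm v}$ under $H_1$, with $x,u,v$ as follows. The term $x$ is the constant
$\rho-1$. The terms $u$ and $v$ vanish on the samples drawn from $q$. On the
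samples drawn from $p$, they equal $\rho\alpha\psi_j$, or $\alpha/\sqrt K$ in the
Gaussian case.

Both $u$ and $v$ are orthogonal to $x$, because $\int\psi_j\dd\lambda=0$, and $x=0$
in the Gaussian case. Moreover $\|x\|^2\le12$. Indeed, $x=0$ unless
$\rho=(n\vee m)/k<1$, and then $\|x\|^2\le(4n+2m)\cdot2/(k\rho)\le12$.

Put $\bar\ell_u=(\ell_{x+u}+\ell_{x-u})/2$. The mixture densities on the block are
$\frac\rho2+(1-\frac\rho2)\bar\ell_u$ and $\frac\rho2+(1-\frac\rho2)\bar\ell_v$.
Both are at least $\rho/2$, so \eqref{eq:gram} gives
\begin{equation}\label{eq:cosh}
 \mathsf H^2\le\frac{\E_*(\bar\ell_u-\bar\ell_v)^2}{2\rho}
 =\frac{e^{\|x\|^2}}{2\rho}
 \Big(\cosh\|u\|^2+\cosh\|v\|^2-2\cosh\langle u,v\rangle\Big).
\end{equation}
Let $\kappa=2\rho\alpha^2\int\psi_j^2\dd\lambda$, or $\kappa=2\alpha^2/K$ in the
Gaussian case. Then $\kappa\le2\rho\alpha^2/K$, so $n\kappa\le1$. From
\eqref{eq:triples} we read off $\|v\|^2=n\kappa$ and the following values.
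\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 &\|u\|^2&\langle u,v\rangle&\text{bracket in \eqref{eq:cosh}}\\\hline
 m<n&(n+m)\kappa&n\kappa&\cosh((n+m)\kappa)-\cosh(n\kappa)\\
 m\ge n&n\kappa&0&2\cosh(n\kappa)-2
\end{array}
\]
In both rows the bracket is $O\big((n\wedge m)n\kappa^2\big)$ by the mean value
theorem. Combining \eqref{eq:need} with \eqref{eq:cosh}, we conclude that
\[
 L\lesssim\frac K\rho\,(n\wedge m)\,n\kappa^2
 \lesssim(n\wedge m)\,\frac{\rho\,n\eps^4}{k}.
\]
Together with \eqref{eq:twopoint}, this gives $(n\wedge m)\Lambda\gtrsim L$. \qed

\end{document}
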